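# Full Coverage in Random Sequential Adsorption of Diffusing Hard Squares

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that random sequential adsorption (RSA) of diffusing hard squares on the infinite square lattice reaches full coverage, for every ratio of the deposition and hopping rates. The void fraction is bounded above by a negative power of $\ln t$, and the time-averaged density of mobile particles by a negative power of $t$. We also show that the void fraction cannot decay with an exponent larger than the value $1/2$ found in simulations. A matching $t^{-1/2}$ upper bound is not obtained.

**PACS numbers:** 02.50.Ey, 05.50.+q, 68.43.Mn

&nbsp;

RSA describes the irreversible attachment of hard particles to a surface [1]. Immobile particles jam before the surface is filled. If they diffuse, small voids can merge and admit further particles, and in $1D$ this produces a power-law approach to full coverage [2].

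Wang, Nielaba and Privman [3] simulated the $2D$ lattice model with nearest-neighbor exclusion. Their data indicate that the coverage $\theta$ tends to 1, with $1-\theta\sim t^{-1/2}$. Eisenberg and Baram [4] reached the same conclusion by arguing that the late filling is effectively one-dimensional. For cross-shaped particles, however, they reported a limiting coverage below 1. We know of no proof that $\theta\to1$ for hard squares.

The obstacle is that straight diagonal domain walls are frozen. For example, the configuration occupying the sites with $x_1+x_2\equiv0\pmod 3$ admits no move and has coverage $2/3$. One must show that such stripes do not survive with positive density. Camia, De Santis and Newman [5] met the same obstacle in the zero-temperature Ising model. They proved that the density of wall corners vanishes, and left the vanishing of the wall density as a conjecture. Recent work on Ising phase ordering treats biased initial states [6].

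In this work we rule out the stripes for hard squares. Let $\kappa(t)$ be the probability that a given hop is allowed. Starting from the empty infinite lattice, with any positive rates, there are $C,c,\gamma>0$ such that for all large $t$

$$1-\theta(t)\le C(\ln t)^{-\gamma},\tag{1}$$

$$\frac1t\int_t^{2t}\kappa\le Ct^{-\beta},\qquad \beta=1/609 .\tag{2}$$

Moreover, for every large $s$ there is a $t\in[s,s^2]$ with

$$1-\theta(t)\ge c\,t^{-1/2}(\ln t)^{-3/2}.\tag{3}$$

We first define the model and represent its walls as exclusion processes. We then bound the encounters between walls by the number of depositions, which yields (2). Next we show that the two wall orientations cannot coexist in a large region, and that eliminating one of them uses up a fixed fraction of the void. This gives (1). The bound (3) is derived last.

Let $\eta_x\in\{0,1\}$ be the occupation of $x\in\mathbb Z^2$. Deposition is attempted at rate $\alpha$ per site, and each particle attempts each of its four hops at rate 1. Attempts that violate the exclusion are rejected. In the notation of [3], $\alpha=4r/(1-r)$, and our time unit differs by a constant factor. Distances are taken in the maximum norm. Unindexed constants $C,c$ depend only on $\alpha$.

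Call an edge *void* if both its ends are empty, and a site *available* if it and its four neighbors are empty. Let $\varepsilon(t)$ and $\lambda(t)$ be the respective probabilities. Then

$$\varepsilon=1-\theta,\qquad \varepsilon'=-2\alpha\lambda,\qquad \kappa\le\varepsilon .\tag{4}$$

Influence travels only along chains of successive Poisson clock rings [7]. Thus, at time $t\ge1$, local observables at distance $R\ge Ct$ have covariance at most $Ce^{-cR}$.

The spins $\sigma_x=(-1)^{x_1+x_2}(2\eta_x-1)$ differ exactly across void edges. Their average $m_\ell$ over a square of even side $\ell$ has mean zero. Therefore

$$1-4\ell\varepsilon(t)\le E\,m_\ell^2\le E|m_\ell|\le Ct/\ell ,\tag{5}$$

and in particular $\varepsilon(t)\ge c/t$.

To define the walls, cross each void edge by a unit step of the dual lattice, directed with the even site on its left. A plaquette with two particles meets no step. A plaquette with one particle has one incoming and one outgoing step, at right angles. An empty plaquette, called a *contact*, has two of each. We join these by turning left, so that a contact carries two wall vertices. The steps then form closed or doubly infinite *walls*, along which horizontal and vertical steps alternate. Closed walls are read periodically. The position of vertex $i$ is $z_i$.

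A hop from $x$ to $y=x+d$ is *regular* if no plaquette containing $x$ or $y$ is a contact before or after it. It replaces three sides of the dual square around $y$ by three sides of that around $x$. The two adjoining steps cannot run along the common side of these squares. Hence the wall changes by

$$(d',d,d',-d,d')\ \longrightarrow\ (d',-d,d',d,d'),\qquad d'\perp d.\tag{6}$$

Conversely, call three consecutive steps $(d,d',-d)$ a *corner*. A corner surrounds an empty site $y$ with three empty neighbors. Either $y$ is available, or the hop from $y-d$ is allowed.

Define the *free evolution* of the walls as follows. Each triple of consecutive steps exchanges its first and third steps at rate 1. Intersections are ignored and nothing is deposited. The horizontal and vertical steps of each wall then form independent symmetric exclusion processes, as in the familiar description of Ising interfaces [8].

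We use two published facts about symmetric exclusion with a deterministic initial state [9]. At any later time the occupation variables are negatively associated. Also, the number of particles in a finite set is distributed as a sum of independent Bernoulli variables.

True and free moves differ only at *defects*. A defect is an available site, or a plaquette that is a contact or can be made one by a single hop. Let $\omega(t)$ be the density of defects.

To compare the two evolutions, let $F(i,j)\in[0,1]$ be a translation-invariant function of two vertices, possibly equal. Suppose that it depends only on the pieces of wall within $R$ steps of $i$ and $j$, and vanishes for $|z_i-z_j|>R$. Write $[F]_t$ for its mean sum per unit area at time $t$. Write $[F]_{t,T}$ for the same quantity after a further free evolution of duration $T\ge R\ge1$. Then

$$\big|[F]_{t+T}-[F]_{t,T}\big|\le CT^3\int_t^{t+T}\omega .\tag{7}$$

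Indeed, differentiate $[F]_{t',\,t+T-t'}$ in $t'$. Moves common to both evolutions cancel. The others occur at rate at most $C\omega(t')$ per unit area, and each alters boundedly many vertices and links. Evolve the altered and unaltered systems freely, with the same clocks on common triples. The piece around a vertex $n\ge CT$ steps from the alteration is affected with probability at most $Ce^{-cn}$. Each vertex jumps a bounded distance at a bounded rate, so the number of vertices ending within distance $R$ of a given one has second moment at most $CT^4$. By the Schwarz inequality, the expected total change of $\sum F$ is at most $CT^3$. This proves (7).

Shifts in time will be handled by a weight. For $s'\ge s\ge1$ put

$$W(t)=\Big(1+\frac{\operatorname{dist}(t,[s,s'])}{\sqrt s}\Big)^{-2},\qquad I[f]=\int_0^\infty Wf,\qquad B=I[\omega]+\frac1s .$$

A shift by at most $T\ge1$ changes $W$ by a factor at most $4T^2$. Also $|W'|\le2W/\sqrt s$, and $W\le4/s$ outside $[s/2,2s']$. No constant below depends on $s$ or $s'$.

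We first bound two kinds of wall pattern by $B$. Call a vertex *$M$-bent* if the $2M$ steps centered at it include all four directions, and let $b_M(t)$ be the density of such vertices. Run the free evolution for a time $T=M^2$. By the random walk local limit theorem, each step next to an $M$-bent vertex then has either of its two signs with probability at least $c/M$. By negative association, two successive horizontal steps there differ with probability at least $c/M^2$. The same holds independently for the vertical steps.

Thus the four steps following the vertex close a unit square with probability at least $cM^{-4}$. In a true configuration such a square surrounds an available site. By (7),

$$b_M(t)\le CM^4\Big[\omega(t+T)+T^3\int_t^{t+T}\omega\Big],\qquad\text{so}\qquad I[b_M]\le CM^{16}B .\tag{8}$$

Now fix $q=608$ and $k=33q$. Call $i$ *$N$-rough* if the $2N$ steps centered at it include at least $k$ in each of two opposite directions. Call $(i,j)$ an *$N$-pair* if $i$ is $N$-rough, $|z_i-z_j|\le N$, and $j$ is not within $10N$ steps of $i$ along a wall. Let $a_N(t)\le CN^2$ be the density of $N$-pairs. We claim that, for some constant $N_0$,

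$$I[a_N]\le CN^qB\qquad(N\ge N_0).\tag{9}$$

Put $T=N^{16}$ and $M_0=T^2$. Given the walls at time $t$, let $p_{ij}$ be the probability that $(i,j)$ is an $N$-pair after free evolution for time $T$. Poisson tail bounds give $p_{ij}\le Ce^{-c|z_i-z_j|}$ whenever $|z_i-z_j|\ge M_0$.

They also give $p_{ij}\le Ce^{-cM}$ if $M\ge M_0$, $(i,j)$ is not initially an $M$-pair, and $i$ is not $20M$-bent. To see this, consider which condition for an $M$-pair fails. If it is distance or roughness, a vertex or a step must travel a distance of order $M$. Otherwise $j$ is within $10M$ steps of $i$, and one direction, say west, is absent within $20M$ steps. Unless a west step arrives from outside, more than $10N$ intervening steps keep $i$ and $j$ more than $N$ apart.

Classify the pairs by the least $M\ge M_0$ for which $(i,j)$ is an $M$-pair or $i$ is $20M$-bent. If there is no such $M$, then $p_{ij}=0$. Apart from the $M_0$-pairs with $i$ not $20M_0$-bent, the sum of $p_{ij}$ per unit area is therefore at most

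$$CM_0^2\,b_{20M_0}(t)+C\sum_{M>M_0}e^{-cM}\big[a_M(t)+b_{20M}(t)\big].\tag{10}$$

For each remaining pair, pin the ends of the piece of $2M_0$ steps centered at $i$, by switching off the clocks that straddle them. This affects $z_j$ or the central $10N$ steps with probability at most $Ce^{-cM_0}$. The piece now evolves independently of $z_j$. We may assume that all its horizontal steps point east.

Its vertical steps $\xi_l$ form an exclusion process on an interval. Their means solve the discrete heat equation with reflecting ends. At times in $[T/2,T]$, the means thus have spatial differences at most $C/\sqrt T$ and time derivatives at most $C/T$. Let $\rho$ be the probability of the less likely sign of the vertical step at $i$ at time $T$.

If $\rho\le N^{-2}$, each of the $N$ central vertical steps has that sign with probability at most $2N^{-2}$. By negative association, $i$ is then $N$-rough with probability at most $(2/N)^k$.

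Suppose instead that $\rho>N^{-2}$. The final height of a vertex within $3N$ steps of $i$ is a constant plus $2H$, where $H$ counts the up steps preceding it in the piece. Let $G_{t'}$ solve the heat equation starting from the indicator of those preceding positions. The martingale $\sum_lG_{T-t'}(l)\mathbf 1\{\xi_l(t')\text{ is up}\}$ gives

$$V:=\operatorname{Var}H=\int_0^T\sum_l\big[G_{T-t'}(l+1)-G_{T-t'}(l)\big]^2P\big(\xi_l(t')\ne\xi_{l+1}(t')\big)\,dt' .$$

Keep only $T-t'\le\tau=c\rho^2T$ and positions within $C\sqrt\tau$ of the center. Across this range $G$ falls by at least $1/2$, so its squared differences sum to at least $c/\sqrt\tau$. If the constant in $\tau$ is small, both signs have probability at least $\rho/2$ throughout the range. Negative association then gives $P(\xi_l\ne\xi_{l+1})\ge\rho/2$. Hence $V\ge c\rho^2\sqrt T\ge cN^4$.

It follows that, for every integer $y$,

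$$P(|H-y|\le2N)\le CN\,P(H=y)+Ce^{-cN^2}.\tag{11}$$

To verify this, tilt the law of $H$ by $e^{\vartheta H}$ with $|\vartheta|\le1/N$. The tilted law is again a Bernoulli sum, with variance at least $V/e$. For $\vartheta=\pm1/N$ its mean is therefore displaced by at least $V/(eN)$. A Bernoulli sum is unimodal, with mode within 1 of its mean [10]. Consequently, successive probabilities of $H$ have ratio between $e^{-1/N}$ and $e^{1/N}$ within distance $V/(3N)$ of $EH$. This proves (11) for $|y-EH|\le V/(4N)$. For other $y$, Bernstein's inequality bounds the left side by $2e^{-cV/N^2}$.

Now condition on the final position $z_j$. The piece has two vertices in each central column, and their heights have fixed, opposite parities. If $|z_i-z_j|\le N$, take the vertex $i'$ in the column of $z_j$ whose height has the same parity as that of $z_j$. It lies within $3N$ steps of $i$, and within distance $2N+1$ of $z_j$. Applying (11) and removing the pins, we obtain in both cases

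$$p_{ij}\le CN\sum_{i'}P(z_{i'}=z_j\text{ at time }T)+CN^{-k},$$

where $i'$ runs over the vertices within $3N$ steps of $i$.

In a true configuration, distinct vertices coincide only at contacts. Apply (7) once to coincidences and once to $N$-pairs. Then $a_N(t+T)$ is at most (10) plus

$$CN^2\Big[\omega(t+T)+T^3\int_t^{t+T}\omega\Big]+CN^{-k}a_{M_0}(t).$$

Multiply by $W(t+T)$, integrate, and use (8). The initial interval $[0,T]$ contributes at most $CT^3N^2/s$ to $I[a_N]$. Since $T^2M_0^{18}=N^q$,

$$I[a_N]\le CN^qB+CT^2N^{-k}I[a_{M_0}]+CT^2\sum_{M>M_0}e^{-cM}I[a_M].$$

The number $K=\sup_{N\ge N_0}N^{-q}I[a_N]$ is finite. By our choice of $k$, the last two terms are at most $CK$. Thus $K\le CB+CN_0^{-q}K$, and a large $N_0$ gives (9).

We can now bound the defects by the depositions. For all large $s$ and all $s'\ge s$,

$$\int_s^{s'}\omega\le B\le C\big[\varepsilon(s/2)-\varepsilon(2s')\big]+C/s .\tag{12}$$

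The difficulty is that a contact need not be followed by a deposition nearby. As in the Ising model [5], the exception is a cross of straight walls.

Call a configuration *blocked* in a box if no sequence of hops inside the box, including the empty sequence, yields an available site there. Hops inside the box are reversible, so they preserve this property. A prescribed finite sequence of hops occurs in unit time, with all other nearby clocks silent, with probability bounded below. Hence

$$P_t(\text{not blocked})\le C_{\rm box}\,\lambda(t+1),\qquad \omega(t)\le\lambda(t)+CP_{t+1}(\text{contact}).\tag{13}$$

Consider a blocked configuration with a contact at the center of the box. Use diagonal coordinates, in which the contact consists of $(\pm1,0),(0,\pm1)$ and neighbors differ by $(\pm1,\pm1)$. Put $x_{ij}=(2+2i,1+2j)$. We claim that, up to reflection, all $x_{ij}$ with $i,j\ge0$ and their rotations through multiples of $90^\circ$ are occupied, out to a fixed fraction of the box size.

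The site $(1,0)$ needs an occupied neighbor, say $x_{00}=(2,1)$. This excludes $(1,2)$, so $(0,1)$ needs $(-1,2)$ to be occupied, and so on around the contact.

Continue by induction, ordering first by $i+j$ and then by $i$. The sites $x_{-1,-1}$ and $x_{-1,0}$ belong to the contact. For $0\le i'\le i$, the site $x_{i',-1}$ neighbors a rotation of $x_{0i'}$. For $1\le j'\le j$, the site $x_{-1,j'}$ neighbors a rotation of $x_{j'-1,0}$. All these sites are therefore empty. So the particles $x_{i'j'}\ne x_{ij}$ with $i'\le i$, $j'\le j$ can hop by $(-1,-1)$, one after another in increasing order. Afterwards $x_{ij}-(1,1)$ is available unless $x_{ij}$ is occupied. The same argument applies to the rotations, and the claim follows.

The four quadrants of particles exclude every other site. We call this configuration the *cross*. Its walls are four staircases issuing from the contact, and it admits exactly four hops.

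Join adjacent staircases in either of the two possible ways. In the original coordinates, up to rotation, this gives a V-shaped wall above the contact and an inverted V below it. On each, the horizontal steps have one sign and the vertical steps form a step profile. Exchanges move the walls apart, and the first exchange removes the contact.

Every configuration reachable from the cross is thus described by a joining and two Young diagrams, one for each step profile. Let $A$ be their total area, which is the least number of hops needed to reach it. A diagram has one more addable cell than removable cells, and $\nu$ removable cells require area at least $\nu^2/2$. So for $A\ge1$ there are $\nu\le2\sqrt A$ hops that lower $A$ and $\nu+2$ that raise it.

Put $p=q+3$ and, for a large integer $n$,

$$f(A)=(A+A_0)^{-p}-(n+A_0)^{-p}.$$

For a sufficiently large constant $A_0$, independent of $n$, and all $A\ge1$,

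$$2\big[f(A+1)-f(A)\big]+2\sqrt A\,\big[f(A+1)-2f(A)+f(A-1)\big]\le0 .$$

Let $U=f(A)$ if the configuration agrees within distance $100n$ with one reachable from the cross and having $A\le n$. Let $U=0$ otherwise.

Choose the box so large that a blocked contact forces a cross within distance $200n$. For a blocked configuration, agreement within $100n$ then implies agreement within $200n$, as one sees by undoing the $A$ hops. Hence, among blocked configurations, $U$ changes only through the Young diagram moves. This gives

$$\frac{d}{dt}EU\le-cP(A=0)+Cn^{-p}P(A=n)+C_nP(\text{not blocked}).$$

If $1\le A\le n$, the two vertices originally at the contact form a $4n$-pair. So (9) gives $I[P(1\le A\le n)]\le Cn^{q+2}B$, and also $I[EU]\le Cn^{q+2}B$. By reflection symmetry,

$$P(\text{contact})\le2P(A=0)+P(\text{not blocked}).$$

Integrate the differential inequality against $W$, using $U=0$ at time zero and $|W'|\le2W/\sqrt s$. Together with (13), this yields

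$$I[\omega]\le C_nI[\lambda]+C\big(n^{-p}+s^{-1/2}\big)n^{q+2}B .$$

First fix $n$ large, and then take $s$ large, so that the last term is at most $B/2$. By (4), $I[\lambda]\le C[\varepsilon(s/2)-\varepsilon(2s')]+C/s$. This proves (12).

To deduce (2), note that away from defects every allowed hop corresponds to a corner. Label each corner by its first vertex. If that vertex is neither $N$-bent nor $N$-rough, the surrounding $2N$ steps contain at most $2k$ corners. Such corners have density at most $C/N$. If it is $N$-rough but begins no $N$-pair, every vertex within distance $N$ is within $10N$ steps of it. An $N\times N$ square holds at most $20N+1$ such vertices. Therefore

$$\kappa\le C\big(\omega+N^{-1}+b_N+a_N\big).$$

Take $s'=2s$. Since $B\le C$, (8) and (9) give $\int_s^{2s}\kappa\le C(s/N+N^q)$. The choice $N\simeq s^{1/(q+1)}$ proves (2).

Next we show that each hop is nearly balanced by its reverse, using the entropy method [11]. Let $c_{xy}$ indicate that the hop $x\to y$ is allowed, and let $\eta^{xy}$ be $\eta$ with the two occupations exchanged. Let $\delta(t)$ be the least number such that

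$$\big|E[c_{xy}F(\eta)]-E[c_{yx}F(\eta^{xy})]\big|\le\delta(t)\sup|F|\tag{14}$$

for all local, and hence all bounded measurable, $F$. For $t\ge2$ we claim

$$\int_t^{2t}\delta\le C\Big[\varepsilon(t)\ln t\int_t^{2t}\kappa\Big]^{1/2}.\tag{15}$$

Work first on a torus of even side $L$, with law $\mu$ and entropy $\mathcal S=-\sum\mu\ln\mu$. Put

$$D=\sum_\eta c_{xy}(\eta)\Big(\sqrt{\mu(\eta)}-\sqrt{\mu(\eta^{xy})}\Big)^2 .$$

The Schwarz inequality gives $\delta\le2\sqrt{\kappa D}$. Pairing each hop with its reverse shows that hops contribute at least $cL^2D$ to $\mathcal S'$. By the log-sum inequality, depositions contribute at least $\alpha L^2\lambda\ln\lambda$.

The void edges and one occupation variable determine $\eta$, so $\mathcal S\le\ln2+2L^2\varepsilon\ln(e/\varepsilon)$. Jensen's inequality and (4) now give

$$\int_t^{2t}D\le C\varepsilon(t)\ln\big[Ct/\varepsilon(t)\big]+CL^{-2}.$$

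As $L\to\infty$, local expectations converge, so the infinite-volume $\delta$ is at most the lower limit of its torus values. Fatou's lemma and $\varepsilon\ge c/t$ prove (15).

We turn to the two wall orientations. Join the midpoints of consecutive steps of each wall. The resulting polygons are simple and disjoint, even at contacts. Their segments are parallel to $\mathbf u=(1,1)$ or $\mathbf w=(1,-1)$. Spread unit mass uniformly on each segment, and let $h$ and $v$ be the measures carried by the $\mathbf u$ and $\mathbf w$ segments.

For $\ell\ge1$, let $h_\ell,v_\ell$ be their convolutions with the Gaussian density $g_\ell$ of variance $\ell^2$ per coordinate. Write $\langle\cdot\rangle$ for expectation combined with a spatial average over a period cell. By rotation symmetry, $\langle h_\ell\rangle=\langle v_\ell\rangle=\varepsilon$.

Each orientation is almost conserved. Indeed, (6) preserves the numbers of segments of both types and moves them a bounded distance. The suprema of the changes of $h_\ell(z)$ under regular hops therefore sum, over all edges, to at most $C/\ell$. For the other moves the corresponding sum is at most $C$, and these moves require a defect.

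Fix a constant $b$. Apply (14) with $F$ equal to the increment of $|h_\ell(z)-b|$ under a regular hop across a given edge, and zero when there is no such hop. This $F$ changes sign under the hop, and so

$$\Big|\frac d{dt}\big\langle|h_\ell-b|\big\rangle\Big|\le C\big(\omega+\delta/\ell\big).\tag{16}$$

The same holds for $v_\ell$.

On the other hand, the two orientations almost exclude each other:

$$\langle h_\ell v_\ell\rangle\le C\big[\ell(\delta+\omega)+\kappa\ln(2\ell)\big].\tag{17}$$

The proof uses the idea of compensated compactness [12]. We show that $h$ varies slowly along $\mathbf u$, and $v$ along $\mathbf w$.

Write $\partial_{\mathbf u}=\mathbf u\cdot\nabla$. The integral $\int\partial_{\mathbf u}\phi\,dh$ telescopes along the straight parts of the polygons. What remains is a term $2(d\cdot\mathbf u)\,\phi(y+d/2)$ for each corner $(d,d',-d)$ around a site $y$. Replace the corners by allowed hops, and move each term to the midpoint of its hop. We obtain

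$$\partial_{\mathbf u}h_\ell(z)=-2\sum_{\{x,y\}}(c_{xy}-c_{yx})\,\big((y-x)\cdot\mathbf u\big)\,g_\ell\Big(z-\frac{x+y}2\Big)+\mathcal R(z),$$

with $\langle|\mathcal R|\rangle\le C(\omega+\kappa/\ell)$.

The function $F=\partial_{\mathbf u}v_\ell(z)$ is bounded by $C/\ell$ and changes by at most $C/\ell^3$ in one hop. By (14), $|E[(c_{xy}-c_{yx})F]|\le C(\delta/\ell+\kappa/\ell^3)$. Thus

$$\big|\langle\partial_{\mathbf u}h_\ell\,\partial_{\mathbf u}v_\ell\rangle\big|\le\frac C\ell\big(\delta+\omega+\kappa/\ell\big).$$

Interchanging the roles of $h$ and $v$ gives the same bound for $\mathbf w$. Since $\partial_\ell g_\ell=\ell\Delta g_\ell$, integration by parts yields

$$\frac d{d\ell}\langle h_\ell v_\ell\rangle=-\ell\big\langle\partial_{\mathbf u}h_\ell\,\partial_{\mathbf u}v_\ell+\partial_{\mathbf w}h_\ell\,\partial_{\mathbf w}v_\ell\big\rangle\le C\big(\delta+\omega+\kappa/\ell\big).$$

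It remains to treat $\ell=1$. If segments of both types lie within distance $R$ of $z$, there is a corner within distance $C(R+1)$, since otherwise the polygons would cross. So $h_1(z)v_1(z)\le Ce^{-cR(z)^2}$, where $R(z)$ is the distance to the nearest corner. Summing over corners gives $\langle h_1v_1\rangle\le C(\kappa+\omega)$. Integration in $\ell$ proves (17).

We now prove (1). Let $s$ be large, and put $\ell=s^2$, $S=s^4$. At time $s$, the covariance bound shows that both orientations are evenly spread on the scale $\ell$:

$$\big\langle|h_\ell-\varepsilon(s)|+|v_\ell-\varepsilon(s)|\big\rangle_s\le Cs/\ell=C/s .$$

Summing (15) over dyadic intervals and using (2), we find $\int_s^{2S}\delta\le Cs^{2-\beta}$. By (16) and (12), for every $t\in[s,2S]$,

$$\big\langle|h_\ell-\varepsilon(s)|+|v_\ell-\varepsilon(s)|\big\rangle_t\le C\big[\varepsilon(s/2)-\varepsilon(4S)\big]+Cs^{-\beta}.\tag{18}$$

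Averaging (17) over $[S,2S]$ gives a time $t$ in this interval with $\langle h_\ell v_\ell\rangle_t\le Cs^{-\beta}$. Pointwise,

$$\varepsilon(s)\le\sqrt{h_\ell v_\ell}+|h_\ell-\varepsilon(s)|+|v_\ell-\varepsilon(s)| .$$

Take the mean at that time, and use (18) and $\varepsilon(4S)\le\varepsilon(s)$. The result is

$$\varepsilon(4s^4)\le\frac{C}{C+1}\,\varepsilon(s/2)+s^{-\beta/2}.$$

Thus $\varepsilon(t^5)\le(1-c)\,\varepsilon(t)+t^{-\beta/2}$ for all large $t$. Along $t_j=t_0^{5^j}$ the void fraction therefore decays exponentially in $j$, and its monotonicity gives (1).

In particular, every limit law has no void edges and is supported on the two close-packed states. By translation invariance, the law of the process converges locally to their equal mixture.

Finally we prove (3), following the principle of Kohn and Otto [13] that dissipation limits the speed of coarsening. One move changes $m_\ell$ by at most $4/\ell^2$, and only $C\ell^2$ sites and edges can affect it. As in (16), the inequality (14) gives

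$$\frac d{dt}E|m_\ell|\le C(\delta+\lambda).$$

By (5), we can choose $\ell$ of order $s$ so that $E|m_\ell|\le1/4$ at time $s$. If $\varepsilon(s^2)\ge1/(16\ell)$, then (3) holds with $t=s^2$. Otherwise (5) gives $E|m_\ell|\ge3/4$ at time $s^2$. Since $\int_s^\infty\lambda\to0$, this forces $\int_s^{s^2}\delta\ge c$. Some dyadic interval $[t,2t]$ with $t\in[s,s^2]$ contributes at least $c/\ln s$. By (15) and $\kappa\le\varepsilon$, its contribution is at most $C\varepsilon(t)\sqrt{t\ln t}$. This proves (3).

To summarize, diffusing hard squares fill the infinite lattice at all positive rates, despite the existence of frozen striped states. The density of mobile particles is bounded by a power law in time average, and the exponent of the void fraction cannot exceed $1/2$. The upper bound (1) is only logarithmic, because our argument guarantees the loss of a fixed fraction of the void only between times $t$ and $t^5$. The law $1-\theta\sim t^{-1/2}$ itself remains unproved.
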